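\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\card}{card}

\title{A Counterexample to the Uniform Central Limit Theorem\\ for VC Classes under Interlaced Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Vapnik--Chervonenkis bounds and the uniform central limit theorem do not extend to data whose dependence is controlled by maximal correlations. More precisely, we construct a countable class of VC dimension two, and identically distributed non-stationary random fields with arbitrarily fast $\rho^*$-mixing, for which uniform convergence over the class is arbitrarily slow. For finite exchangeable samples the uniform error can be close to one, even when the Poincar\'e and spectral independence constants are arbitrarily close to those of independent data. Dimension two is the smallest possible. For function classes of VC type there is a strictly stationary counterexample.

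\medskip
\noindent\textbf{Keywords:} uniform central limit theorem, VC class, random fields, interlaced mixing, maximal correlation, spectral independence.

\noindent\textbf{Mathematics Subject Classification:} 60F17, 60G60, 68Q32.
\end{abstract}

\section{Introduction}

A statistician who fits a classifier to spatial data selects a set after seeing the observations. To justify this, one needs empirical frequencies to be close to probabilities simultaneously over a whole class of sets. For independent observations, a finite Vapnik--Chervonenkis (VC) dimension guarantees that the simultaneous error has the same order as the error for one set. This paper settles whether that remains true for identically distributed, not necessarily stationary, observations whose dependence is weak in the sense of maximal correlation.

For random elements $Y$ and $Z$, let
\[
\rho(Y,Z):=\sup |\mathrm{Corr}(\varphi(Y),\psi(Z))|,
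\]
where $\varphi(Y)$ and $\psi(Z)$ are real and square integrable, and the correlation with a constant is $0$. For a family $X=(X_k)$ and a set $S$ of indices, write $X_S:=(X_k,\,k\in S)$. The interlaced mixing coefficients of a random field $X=(X_k,\,k\in\Z^d)$ are
\[
\rho^*(X,j):=\sup\rho(X_S,X_T),\qquad j\ge1,
\]
where $S,T\subset\Z^d$ range over nonempty sets at distance at least $j$ in the maximum norm. The field is called ``$\rho^*$-mixing'' if these coefficients tend to $0$.

For a vector $\xi=(\xi_1,\dots,\xi_n)$ that takes finitely many values, we use a more demanding coefficient:
\[
\kappa(\xi):=\max \rho(\xi_S,\xi_T\mid \xi_U=x).
\]
Here $S,T,U$ are disjoint subsets of $\{1,\dots,n\}$, the sets $S$ and $T$ are nonempty, $\PP(\xi_U=x)>0$, and $\rho$ is computed under the conditional law. The set $U$ may be empty. For $n=1$ we put $\kappa:=0$.

A class $\cC$ of sets ``shatters'' a finite set $G$ if every subset of $G$ has the form $G\cap C$ with $C\in\cC$. Its VC dimension is the supremum of the sizes of shattered sets. With $B(n):=\{1,\dots,n\}^d$, the uniform error of a field $X$ is
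\[
\Delta_n(X,\cC):=\sup_{C\in\cC}\Big|\frac1{n^d}\sum_{k\in B(n)}\big(1_C(X_k)-\PP(X_k\in C)\big)\Big|.
\]
The same notation is used for a class of functions. A uniform central limit theorem over $\cC$ would force $n^{d/2}\Delta_n(X,\cC)$ to be bounded in probability.

Our main result says that no positive rate of decay of $\rho^*$ yields any rate for $\Delta_n$, already in VC dimension two. The state space and the class are countable, so measurability plays no role.

The result is stated as Theorem \ref{main} below. Section 2 lists the published results that we use. Sections 3, 4 and 5 give the proof. Section 3 formulates an induction on the length of a random chain of affine subspaces and proves two preparatory lemmas. Section 4 carries out the induction step. Section 5 turns the chains into samples and random fields. Section 6 treats spectral conditions, the stationary case, and VC dimension one.

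\begin{Thm}\label{main}
There exist a countable set $E$ and a countable class $\cC$ of subsets of $E$, of VC dimension at most $2$, with the following two properties.

\smallskip\noindent
{\rm(I)} Suppose $n\ge2$ and $0<\delta<1$. Then there is an exchangeable vector $\xi=(\xi_1,\dots,\xi_n)$, taking finitely many values in $E^n$, such that
\begin{equation}\label{finite}
\kappa(\xi)\le\delta,\qquad \sup_{C\in\cC}\PP(\xi_1\in C)\le\delta,
\end{equation}
and with probability one some $C\in\cC$ contains all of $\xi_1,\dots,\xi_n$.

\smallskip\noindent
{\rm(II)} Suppose $d\ge1$, and suppose $(\varepsilon_j)$ and $(a_n)$ are sequences of positive numbers with $a_n\to0$. Then there is a field $X=(X_k,\,k\in\Z^d)$ of identically distributed $E$-valued random variables such that:
\begin{itemize}
\item[\rm(a)] $\rho^*(X,j)\le\varepsilon_j$ for every $j\ge1$;
\item[\rm(b)] almost surely, $\Delta_n(X,\cC)\ge a_n$ for all sufficiently large $n$;
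\item[\rm(c)] whenever $f:E\to\R$ satisfies $0<\Var f(X_0)<\infty$, the sum $\sum_{k\in B(n)}f(X_k)$, centered and divided by its standard deviation, converges in law to $N(0,1)$.
\end{itemize}
\end{Thm}

For independent data, uniform convergence and the uniform central limit theorem over VC classes are due to Vapnik and Chervonenkis \cite{VC} and Dudley \cite{Du}. Arcones and Yu \cite{AY} proved the latter for stationary sequences with $\beta(j)=O(j^{-r})$, $r>1$. For stationary fields with $d\ge2$, however, $\beta$-mixing between unrestricted index sets reduces to finite-range dependence \cite{Br89}, and maximal correlation is a standard substitute. It gives central limit theorems without mixing rates for real sums \cite{Pe,BT} and for the empirical distribution function \cite{To}. The uniform theorems of Ben Hariz \cite{BH} under $\rho$-mixing, and of Dedecker, Kroll, Merlev\`ede and Wendler \cite{DKMW} under geometric strong mixing, assume bounds on bracketing numbers. Adams and Nobel \cite{AN} showed that a countable VC class has finite bracketing numbers. This gives $\Delta_n\to0$ in probability for identically distributed $\rho^*$-mixing fields, but no rate. Part (II) shows that there is none.

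For finite samples with a common marginal, Dagan, Daskalakis, Dikkala and Jayanti \cite{DDDJ} asked whether uniform convergence holds under Dobrushin's condition. Chen, Liang and Wang \cite{CLW} recently proved that it does, at the optimal rate. Dobrushin's condition implies a Poincar\'e inequality \cite{Wu}. Part (I) shows that their theorem fails if the condition is replaced by that inequality, or by spectral independence in the sense of \cite{ALO}; see Corollary \ref{spectral}.

Several ideas in the construction have precedents. A small value of $\kappa$ is a form of local spectral expansion, and Kaufman and Oppenheim \cite{KO} obtained such expansion from cosets of subgroups. Our chain of length two is a random edge of a graph of Wenger \cite{We}. Raising the rank of an incidence structure by passing to cosets in a large abelian group is an idea from the constructions of Danzer \cite{Da} and Davis \cite{Dv}. The incidence pattern that we aim for imitates the free pseudospace \cite{Te}, and the polynomial space in Section 4 is modeled on the compactifications of De Concini and Procesi \cite{DP}. What has to be proved here is that expansion and a fixed VC dimension can be kept together at every rank.

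\section{Background Results}

We begin with the theorem of Cs\'aki and Fischer (see \cite{Br07}, Theorem 6.1).

\begin{Thm}\label{CF}
If the countably many pairs $(Y_i,Z_i)$ are independent of one another, then $\rho((Y_i)_i,(Z_i)_i)=\sup_i\rho(Y_i,Z_i)$.
\end{Thm}

Two algebraic results are needed. The first is due to Conca and Herzog (\cite{CH}, Section 3), and the second is the Schwartz--Zippel lemma \cite{Sc}.

\begin{Thm}\label{CHthm}
Suppose $I_0,\dots,I_s$ are nonzero ideals, each generated by linear forms, in a polynomial ring over an infinite field. Then
\[
I_0I_1\cdots I_s=\bigcap_{\emptyset\ne S\subseteq\{0,\dots,s\}}\Big(\sum_{j\in S}I_j\Big)^{\card S}.
\]
\end{Thm}

\begin{Thm}\label{SZ}
Suppose $p$ is a nonzero polynomial of degree at most $D$ in $s$ variables over a field, and $K$ is a nonempty finite subset of that field. Then the proportion of points of $K^s$ at which $p$ vanishes is at most $D/\card K$.
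\end{Thm}

Assertion (II)(c) rests on a special case of a theorem of Bradley and Tone (\cite{BT}, Theorem 1.1). Their mixing coefficients are dominated by $\rho^*$. Their Lindeberg condition holds here because, by Theorem 2.2 of \cite{BT}, the variance of the sum has order $n^d$.

\begin{Thm}\label{CLT}
Suppose $Z=(Z_k,\,k\in\Z^d)$ consists of identically distributed real variables with mean zero and finite positive variance. If $\rho^*(Z,1)<1$ and $\rho^*(Z,j)\to0$, then $\sum_{k\in B(n)}Z_k$, divided by its standard deviation, converges in law to $N(0,1)$.
\end{Thm}

The last two results are used only in Section 6. They are a case of Haussler's bound \cite{Ha} and a case of the Rosenthal inequality of Utev and Peligrad (\cite{UP}, Theorem 2.1).

\begin{Thm}\label{Haus}
There is an absolute constant $c$ with the following property. If $\cC$ is a class of measurable sets of VC dimension at most $2$, $Q$ is a probability measure and $0<\eta\le1$, then $\cC$ has an $\eta$-net of size at most $c\eta^{-2}$ for the distance $Q(C\triangle C')$.
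\end{Thm}

\begin{Thm}\label{Ros}
Suppose $Z_1,\dots,Z_n$ are bounded and centered, and $\rho(Z_S,Z_T)\le r<1$ for all disjoint nonempty $S,T$. Then, with a constant $c_r$ depending only on $r$,
\[
\EE\Big(\sum_kZ_k\Big)^8\le c_r\Big[\sum_k\EE Z_k^8+\Big(\sum_k\EE Z_k^2\Big)^4\Big].
\]
\end{Thm}

\section{Induction Assumption}

Let $\F$ be the algebraic closure of the field with two elements. It is infinite, so we identify polynomials on $\F^N$ with the functions they define. A linear subspace of $\F^N$ is ``defined over'' a subfield $K$ if it has a basis in $K^N$. A ``flat'' is a set $a+V$, where $V$ is a linear subspace, called its direction.

For linear subspaces $V_1,V_2,V_3$, say that $V_3$ ``separates'' $V_1$ from $V_2$ if
\begin{equation}\label{sep}
(V_1+V_3)\cap(V_2+V_3)=V_3 .
\end{equation}
A finite family $\cL$ of proper subspaces of $\F^N$ is called ``admissible'' if, among any three of its members (repetitions allowed), one separates the other two.

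Theorem \ref{main} will be deduced from the following statement.

\begin{Prop}\label{chain}
Suppose $m\ge1$ and $\delta>0$. There exist $N\ge1$, a finite subfield $K_0\subset\F$, an admissible family $\cL$ of subspaces of $\F^N$ defined over $K_0$, and a random chain
\[
V_1\supseteq V_2\supseteq\dots\supseteq V_m=\{0\}
\]
of members of $\cL$, with the following property. For every finite field $K$ with $K_0\subseteq K\subset\F$, if $g$ is uniform on $K^N$ and independent of the chain, then the flats $A_i:=g+V_i$ satisfy $\kappa(A_1,\dots,A_m)\le\delta$.
\end{Prop}

We use induction on $m$. For $m=1$, take $N=1$ and let $\cL$ consist of the zero subspace. The induction assumption is that the proposition holds for a given $m$ and every $\delta$. Note that $K$ may be enlarged after $\cL$ has been fixed; the induction step depends on this freedom.

The first lemma will bound the VC dimension.

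\begin{Lem}\label{three}
Any three flats with directions in an admissible family can be numbered $G_1,G_2,G_3$, with directions $W_1,W_2,W_3$, so that one of the following holds:
\begin{itemize}
\item[\rm(i)] $G_1\cap G_2=\emptyset$;
\item[\rm(ii)] $\emptyset\ne G_1\cap G_2\subseteq G_3$, and $W_3$ separates $W_1$ from $W_2$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume that the flats intersect pairwise. Number them so that $W_3$ separates $W_1$ from $W_2$. Take $b_i\in G_i\cap G_3$ for $i=1,2$, and let $a\in G_1\cap G_2$. Then $a-b_1\in W_1$, and also
\[
a-b_1=(a-b_2)+(b_2-b_1)\in W_2+W_3 .
\]
By \eqref{sep}, $a-b_1\in W_3$. Hence $a\in G_3$.
\end{proof}

The second lemma concerns division of polynomials. For a subspace $V\subseteq\F^N$, let $H_V$ be the space of affine functions on $\F^N$ that are invariant under translation by $V$. For a flat $G$, let $H(G)$ be the space of affine functions that vanish on $G$. If $G$ has direction $V$, then
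\begin{equation}\label{split}
H_V=\F\cdot1\oplus H(G).
\end{equation}
A product of spaces of polynomials always means the linear span of the products of their elements.

\begin{Lem}\label{division}
Suppose $\mathcal Q=H_{W_1}\cdots H_{W_s}$ with $s\ge1$, and $G\ne\F^N$ is a flat. If $f\in\mathcal Q$ vanishes on $G$, then $f\in H(G)\,\mathcal Q$.
\end{Lem}

\begin{proof}
Homogenize with a new variable $t$. Let $I_0$ be the ideal generated by the linear forms that correspond to $H(G)$. For $1\le j\le s$, let $I_j$ be generated by those that correspond to $H_{W_j}$. Since $1\in H_{W_j}$, we have $t\in I_j$ for $j\ge1$.

Let $\tilde f$ be the form of degree $s$ that equals $f$ when $t=1$. Then $\tilde f\in I_1\cdots I_s$. Also $\tilde f\in I_0$. Indeed, in affine coordinates in which $G=\{x_1=\dots=x_c=0\}$, every monomial of $f$ contains one of $x_1,\dots,x_c$.

For nonempty $S\subseteq\{0,\dots,s\}$, put $I_S:=\sum_{j\in S}I_j$. If $S=\{0\}$ or $0\notin S$, we already have $\tilde f\in I_S^{\card S}$. Otherwise $\tilde f\in I_S^{\card S-1}$ and $t\in I_S$. In every case $t\tilde f\in I_S^{\card S}$, so Theorem \ref{CHthm} gives $t\tilde f\in I_0I_1\cdots I_s$. As $t\tilde f$ has degree $s+1$, it is a linear combination of products of $s+1$ linear forms, one from each ideal. Now set $t=1$.
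\end{proof}

\section{Extension Lemma}

The next lemma completes the induction. Each flat of the old chain is replaced by a linear subspace in a larger space, and the new chain is then translated at random.

\begin{Lem}\label{extension}
If Proposition \ref{chain} holds for $(m,\delta)$, then it holds for $(m+1,2\delta)$.
\end{Lem}

\begin{proof}
Let $N$, $K_0$, $\cL$ and $(V_i)$ be given for $(m,\delta)$. There are six steps.

\medskip
\textbf{Step 1:} ``A space of polynomials''. Define
\[
\cP:=\prod_{V\in\cL}H_VH_V ,\qquad D:=2\card\cL .
\]
The elements of $\cP$ have degree at most $D$. Each factor contains the constants, so $H_V\subseteq\cP$ for $V\in\cL$. Fix a finite field $K\supseteq K_0$ with
\begin{equation}\label{bigq}
D/\card K\le\delta^2 ,
\end{equation}
and let $g$ and $A_1,\dots,A_m$ be as in Proposition \ref{chain} for this $K$. The flats $A_i$ belong to the finite set
\[
\cA:=\{a+V:\ a\in K^N,\ V\in\cL\}.
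\]

The space $\cP$ has a basis $p_1,\dots,p_{N'}$ of polynomials with coefficients in $K_0$. Put $\Phi(w):=(p_1(w),\dots,p_{N'}(w))$. For $p=\sum c_ip_i$ and $y\in\F^{N'}$, write $\langle p,y\rangle:=\sum c_iy_i$. This identifies $\cP$ with the dual of $\F^{N'}$, and $\langle p,\Phi(w)\rangle=p(w)$.

\medskip
\textbf{Step 2:} ``The new subspaces''. For a flat $G\subseteq\F^N$, let $L(G)$ be the linear span of $\Phi(G)$. Its annihilator consists of the $p\in\cP$ that vanish on $G$. In particular $L(\F^N)=\F^{N'}$.

Suppose $G\in\cA$. Substituting a parametrization of $G$ over $K$ shows that vanishing on $G$ is a system of linear equations in the $c_i$ with coefficients in $K$. Thus $L(G)$ is defined over $K$. Its annihilator contains the nonzero space $H(G)$, and therefore has common zero set exactly $G$. It follows that $L(G)$ is a proper subspace and that it determines $G$. Set
\[
\cL':=\{L(G):G\in\cA\}\cup\{\{0\}\}.
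\]

\medskip
\textbf{Step 3:} ``Admissibility of $\cL'$''. If a triple contains $\{0\}$, either of its other members separates the remaining two. So take $G_1,G_2,G_3\in\cA$, with directions $W_1,W_2,W_3$, numbered as in Lemma \ref{three}. We claim that for every $f\in\cP$ vanishing on $G_3$, there is $f'\in\cP$ with
\begin{equation}\label{glue}
f'=f\ \text{ on }G_1,\qquad f'=0\ \text{ on }G_2\cup G_3 .
\end{equation}

Every $H_V$ occurs twice in $\cP$. Hence we can write $\cP=H_{W_3}\mathcal Q$ and $\mathcal Q=H_{W_1}\mathcal Q'$, even if $W_1=W_3$; here $\mathcal Q'$ is the product of the remaining factors, or $\F$ if there are none. By \eqref{split}, $f$ is the sum of some $f_0\in\mathcal Q$ and an element of $H(G_3)\mathcal Q$. Then $f_0$ vanishes on $G_3$, and Lemma \ref{division} applies to it. Consequently
\[
f=\sum_j\ell_jh_j,\qquad \ell_j\in H(G_3),\quad h_j\in\mathcal Q .
\]

Suppose (i) of Lemma \ref{three} holds. The difference of a point of $G_1$ and a point of $G_2$ is not in $W_1+W_2$. So there is $\lambda\in H_{W_1}$ equal to $1$ on $G_1$ and to $0$ on $G_2$. By \eqref{split}, each $h_j$ agrees on $G_1$ with some $h_j'\in\mathcal Q'$. Then $f':=\lambda\sum_j\ell_jh'_j$ lies in $\cP$ and satisfies \eqref{glue}.

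Suppose (ii) holds. Measure positions from a common point of the three flats. Each $\ell_j$ becomes a linear functional on $\F^N/W_3$, and the images of $W_1$ and $W_2$ in this quotient meet only in $0$. So there is $\ell_j'\in H(G_3)$ that agrees with $\ell_j$ on $G_1$ and vanishes on $G_2$. Then $f':=\sum_j\ell'_jh_j$ lies in $\cP$ and satisfies \eqref{glue}. The claim is proved.

Now let $y$ belong to both $L(G_1)+L(G_3)$ and $L(G_2)+L(G_3)$. For $f$ and $f'$ as above, $f-f'$ annihilates the first space and $f'$ annihilates the second. Hence $\langle f,y\rangle=0$. This holds for every $f$ in the annihilator of $L(G_3)$, so $y\in L(G_3)$. Thus $L(G_3)$ separates $L(G_1)$ from $L(G_2)$, and $\cL'$ is admissible.

\medskip
\textbf{Step 4:} ``The new chain and its conditional laws''. Put $V_i':=L(A_i)$ for $i\le m$, and $V'_{m+1}:=\{0\}$. The role of $K_0$ is now played by $K$. Let $K'\supseteq K$ be any finite subfield of $\F$. Let $g'$ be uniform on $(K')^{N'}$ and independent of $(g,V_1,\dots,V_m)$, and put $A_i':=g'+V_i'$. By Step 2, $A'_i$ determines $A_i$ for $i\le m$.

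Fix disjoint sets $S,T,U\subseteq\{1,\dots,m+1\}$ with $S,T$ nonempty, and condition on a value of $A'_U$. We must show that $\rho(A'_S,A'_T)\le2\delta$ under the conditional law.

If $m+1\in U$, the conditioning fixes exactly $g'$ and $A_{U\setminus\{m+1\}}$. Each $A_i'$, $i\le m$, is then a function of $A_i$, and the induction assumption gives the bound $\delta$.

Assume from now on that $m+1\notin U$. By symmetry we may also assume that $m+1\notin S$. If $U\neq\emptyset$, let $G$ be the given value of $A_{\max U}$. Since the flats are nested, the conditioning event has the form
\[
\{A_U=x\}\cap\{g'\in y+L(G)\},\qquad y\in(K')^{N'} .
\]
If $U=\emptyset$, put $G:=\F^N$ and $y:=0$. In both cases the conditional law has the following properties.
\begin{itemize}
\item The vector $(g,A_1,\dots,A_m)$ has its original law conditioned on $A_U=x$.
\item The point $g$ is uniform on $G\cap K^N$. Indeed, the event $A_U=x$ prescribes $V_U$ and requires $g\in G$, and $g$ was independent of $V_U$.
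\item The vector $h:=g'-y$ is independent of $(g,A_1,\dots,A_m)$ and is uniform on the $K'$-vector space $\Lambda:=L(G)\cap(K')^{N'}$.
\end{itemize}
All expectations in Steps 5 and 6 refer to this law.

\medskip
\textbf{Step 5:} ``Fourier expansion''. Fix a nontrivial additive character $\chi:K'\to\{-1,1\}$. Every character of $\Lambda$ has the form $v\mapsto\chi(\langle p,v\rangle)$, where $p\in\cP$ has coordinates in $K'$. Choose one such $p$ for each character, with $p=0$ for the trivial one. Sums over $p$ will run over these representatives. A nonzero representative does not vanish identically on $G$, because its character is nontrivial.

Let $\varphi$ and $\psi$ be real centered functions of $A'_S$ and $A'_T$, respectively. Put $T':=T\setminus\{m+1\}$. Then $\varphi$ is a function of $(A_S,h)$, and $\psi$ is a function of $(A_{T'},h)$. Expanding in $h$ gives
\[
\varphi=\sum_p\varphi_p\,\chi(\langle p,h\rangle),\qquad
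\psi=\sum_p\psi_p\,\chi(\langle p,h\rangle),
\]
where $\varphi_p$ is a function of $A_S$ and $\psi_p$ is a function of $A_{T'}$. By independence and orthogonality, $\sum_p\|\varphi_p\|_2^2=\|\varphi\|_2^2$, the same identity holds for $\psi$, and $\EE\varphi_0=\EE\varphi=0$. Hence
\begin{equation}\label{expand}
\EE\varphi\psi=\sum_p\Cov(\varphi_p,\psi_p)+\sum_{p\ne0}\EE\varphi_p\,\EE\psi_p .
\end{equation}
The induction assumption gives
\begin{equation}\label{first}
|\Cov(\varphi_p,\psi_p)|\le\delta\,\|\varphi_p\|_2\|\psi_p\|_2 .
\end{equation}
This is trivial if $T'$ is empty, since $\psi_p$ is then constant.

\medskip
\textbf{Step 6:} ``Negligibility of the means''. The point $g$ lies in $G\cap K^N$ and in every $A_i$. So $\Phi(g)$ lies in $\Lambda$ and in every $L(A_i)$, $i\le m$. Because $m+1\notin S$, replacing $h$ by $h+c\Phi(g)$ with $c\in K'$ does not change $A'_S$. Comparing Fourier coefficients, we obtain
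\[
\varphi_p=\chi(c\,p(g))\,\varphi_p\qquad\text{for every }c\in K' .
\]
Therefore $\varphi_p=0$ on the event $p(g)\ne0$.

Let $p\ne0$. Parametrize $G$ over $K$. Theorem \ref{SZ} and \eqref{bigq} give $\PP(p(g)=0)\le\delta^2$. By the Cauchy--Schwarz inequality, $|\EE\varphi_p|\le\delta\|\varphi_p\|_2$. Inserting this and \eqref{first} into \eqref{expand},
\[
|\EE\varphi\psi|\le2\delta\sum_p\|\varphi_p\|_2\|\psi_p\|_2\le2\delta\,\|\varphi\|_2\|\psi\|_2 .
\]
This proves Lemma \ref{extension}, and with it Proposition \ref{chain}.
\end{proof}

\section{Sampling and Blocking}

We now prove Theorem \ref{main}.

\medskip
\textbf{The class.} Fix integers $n,\ell\ge2$, and put $\delta:=1/\ell$ and $m:=2n^2\ell$. Apply Proposition \ref{chain} to $(m,\delta/2)$, with a field $K$ that has at least $\ell$ elements. Define the finite sets
\begin{align*}
E_{n,\ell}&:=\{1,\dots,m\}\times\{a+V:\ a\in K^N,\ V\in\cL\},\\
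C_w&:=\{(i,G)\in E_{n,\ell}:\ w\in G\},\qquad w\in K^N .
\end{align*}
Let $E$ be the disjoint union of the $E_{n,\ell}$, and let $\cC$ consist of all the sets $C_w$ from all these components.

Three points shattered by $\cC$ would lie in one component. Number their flats as in Lemma \ref{three}. In both cases of that lemma, $G_1\cap G_2\subseteq G_3$. So no member of $\cC$ contains the first two points and omits the third. Hence the VC dimension is at most $2$.

\medskip
\textbf{Proof of (I).} It is enough to treat $\delta=1/\ell$. Let $J_1,\dots,J_n$ be independent and uniform on $\{1,\dots,m\}$, and independent of $(A_1,\dots,A_m)$. Define
\[
\xi_k:=(J_k,A_{J_k}),\qquad 1\le k\le n .
\]
This vector is exchangeable, and all its entries belong to $C_g$. The members of $\cL$ are proper subspaces, so for each fixed $w$,
\[
\PP(\xi_1\in C_w)=\PP(g\in w+V_{J_1})\le1/\card K\le\delta .
\]

To bound $\kappa(\xi)$, fix disjoint $S,T,U$ and condition on a value of $\xi_U$. This fixes $J_U$ and the flats $A_{J_k}$, $k\in U$. The vectors $J_S$ and $J_T$ remain uniform, independent of each other and of the flats.

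Let $\varphi$ and $\psi$ be centered functions of $\xi_S$ and $\xi_T$. Given $(J_S,J_T)$, the mean of $\varphi$ and its standard deviation $\sigma$ depend only on $J_S$. Likewise, the mean of $\psi$ and its standard deviation $\tau$ depend only on $J_T$. The two conditional means are thus independent, and
\[
\EE\varphi\psi=\EE\,\Cov(\varphi,\psi\mid J_S,J_T).
\]
Let $M$ be the event that $J_S$ and $J_T$ have a common entry. Outside $M$, discard the flats already fixed by the conditioning; Proposition \ref{chain} then bounds the absolute conditional covariance by $(\delta/2)\sigma\tau$. On $M$ we use the bound $\sigma\tau$. Both $\PP(M\mid J_S)$ and $\PP(M\mid J_T)$ are at most $n^2/m=\delta/2$, so
\[
\EE\,1_M\sigma\tau\le(\EE\,1_M\sigma^2)^{1/2}(\EE\,1_M\tau^2)^{1/2}\le\tfrac\delta2\,\|\varphi\|_2\|\psi\|_2 .
\]
Altogether $|\EE\varphi\psi|\le\delta\|\varphi\|_2\|\psi\|_2$. This proves (I).

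Since $A_m=\{g\}$, we may add $A_m$ to the fixed flats in this argument. Thus we also have
\begin{equation}\label{pinned}
\kappa(\xi)\le\delta\quad\text{under }\PP(\,\cdot\mid g=w),\ \text{ for every }w\in K^N .
\end{equation}

\medskip
\textbf{Proof of (II).} After decreasing the $\varepsilon_j$, we may assume that $\varepsilon_j\le2^{-j}$. Choose integers $n_1<n_2<\cdots$ such that
\[
n_r\ge4^r,\qquad a_n\le2^{-r-2}\ \text{ for all }n\ge n_r .
\]
Put $b_r:=n_{r+1}$ and $\delta_r:=\min\{\varepsilon_j:\ j\le b_r\}$.

For each $r\ge1$, partition $\Z^d$ into the cubes $b_rz+B(b_r)$, $z\in\Z^d$. Fill them with independent copies of the vector constructed in (I), with length $b_r^d$ and parameter $\delta_r$. Call the resulting field $Y^{(r)}$. Take these fields independent of one another, and note that they live on different components of $E$. Independently of them, let $(R_k,\,k\in\Z^d)$ be independent with $\PP(R_k=r)=2^{-r}$. Define
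\[
X_k:=Y_k^{(R_k)},\qquad k\in\Z^d .
\]
These variables are identically distributed.

Two sets at distance at least $j$ can meet the same cube of side $b_r$ only if $j<b_r$, and then $\delta_r\le\varepsilon_j$. Theorem \ref{CF}, applied to all the cubes and all the $R_k$, gives (a). Assertion (c) follows from (a) and Theorem \ref{CLT}.

For (b), let $n_r\le n<n_{r+1}$. The box $B(n)$ lies in one cube of side $b_r$. Hence some $C\in\cC$, from the component of $Y^{(r)}$, contains every $X_k$ with $k\in B(n)$ and $R_k=r$. Each set from that component has probability at most $2^{-r}\delta_r\le2^{-r-1}$ under the law of $X_0$.

The number of $k\in B(n)$ with $R_k=r$ is binomial with mean $2^{-r}n^d\ge\sqrt n$. By Chernoff's bound, it is below three quarters of its mean with probability at most $e^{-\sqrt n/32}$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
\Delta_n(X,\cC)\ge\tfrac34\,2^{-r}-2^{-r-1}=2^{-r-2}\ge a_n .
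\]
This finishes the proof of Theorem \ref{main}. \qed

\section{Extensions and Sharpness}

For an independent vector, the two inequalities in (a) below hold with constant $1$. The first is the Poincar\'e inequality for single-site resampling, and the second is the variance form of spectral independence. Since $\delta$ is chosen after $n$, both constants can be made arbitrarily close to $1$. Part (b) shows that replacing empirical frequencies by another estimator does not help.

\begin{Cor}\label{spectral}
Suppose $n\ge2$ and $0<\delta<1$.

{\rm(a)} The vector in Theorem \ref{main}{\rm(I)} satisfies, for all real functions $f,f_1,\dots,f_n$,
\begin{align*}
\Var f(\xi)&\le(1-\delta)^{1-n}\sum_{k=1}^n\EE\Var\big(f(\xi)\mid\xi_i,\ i\ne k\big),\\
\Var\sum_{k=1}^nf_k(\xi_k)&\le(1+n\delta)\sum_{k=1}^n\Var f_k(\xi_k).
\end{align*}
Both inequalities also hold after conditioning on any set of coordinates.

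{\rm(b)} Suppose a function $\widehat P_x:\cC\to\R$ is given for each $x\in E^n$. Then there is an exchangeable vector $\xi$ with $\kappa(\xi)\le\delta$ such that
\[
\PP\Big(\sup_{C\in\cC}\big|\widehat P_\xi(C)-\PP(\xi_1\in C)\big|\ge\frac{1-\delta}2\Big)\ge\frac12 .
\]
\end{Cor}

\begin{proof}
(a) Suppose $\rho(Y,Z)\le\delta$ and $F$ is centered. With $u:=\EE(F\mid Y)$ and $v:=\EE(F\mid Z)$,
\[
\|u\|_2^2+\|v\|_2^2=\EE F(u+v)\le\|F\|_2\big[(1+\delta)(\|u\|_2^2+\|v\|_2^2)\big]^{1/2}.
\]
It follows that $(1-\delta)\Var F\le\EE\Var(F\mid Y)+\EE\Var(F\mid Z)$. Apply this conditionally on $\xi_1,\dots,\xi_{k-1}$, with $Y=\xi_k$ and $Z=(\xi_{k+1},\dots,\xi_n)$, for $k=1,\dots,n-1$ in turn. This gives the first inequality. The second follows by expanding the variance. Conditioning on coordinates does not increase $\kappa$.

(b) Use $\xi$ and $g$ from Section 5. If the event $\widehat P_\xi(C_g)\ge(1+\delta)/2$ has probability at least $1/2$, this $\xi$ works by \eqref{finite}. Otherwise, for some $w$, the complementary event has probability at least $1/2$ given $g=w$. Under that conditional law, $\xi$ is exchangeable, $\xi_1\in C_w$ almost surely, and \eqref{pinned} holds.
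\end{proof}

We next turn to stationary fields. A class $\mathcal F$ of $[0,1]$-valued functions is ``of VC type'' if there are constants $c,v$ such that, for every probability measure $Q$ and every $0<\eta\le1$, it has an $\eta$-net in $L^2(Q)$ of size at most $c\eta^{-v}$. For independent identically distributed data, countable classes of VC type satisfy the uniform central limit theorem \cite{Po}. The following result, with $\gamma<d/2$, shows that this fails under strict stationarity and arbitrarily fast $\rho^*$-mixing.

\begin{Thm}\label{stationary}
Suppose $d\ge1$, $\gamma>0$, and $\varepsilon_j>0$ for all $j$. There exist a strictly stationary field $X$ on $\Z^d$, with values in a Polish space, and a countable class $\mathcal F$ of VC type, such that $\rho^*(X,j)\le\varepsilon_j$ for all $j$ and, almost surely,
\[
\Delta_n(X,\mathcal F)\ge\tfrac12(2n)^{-\gamma}\qquad\text{for every }n\ge1 .
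\]
\end{Thm}

\begin{proof}
For $r\ge1$, put $\delta_r:=\min\{2^{-rd-1},\varepsilon_1,\dots,\varepsilon_{2^r}\}$. For $z\in\Z^d$, let $(\xi^{(r,z)}_i,\,i\in B(2^r))$ be a copy of the vector in Theorem \ref{main}(I), with length $2^{rd}$ and parameter $\delta_r$. Take all these copies independent, and define
\[
X_k:=\big(\xi_i^{(r,k-i)}:\ r\ge1,\ i\in B(2^r)\big).
\]
This field is strictly stationary. The copy labeled $(r,z)$ gives one entry to each site of $z+B(2^r)$ and none to other sites. So Theorem \ref{CF} yields $\rho^*(X,j)\le\varepsilon_j$, as in Section 5.

Write $x=(x_{r,i})$ for a point of the state space. Let $\mathcal F$ consist of $0$ and the functions
\[
f_{r,C}(x):=2^{-\gamma r}\max_{i\in B(2^r)}1_C(x_{r,i}),\qquad r\ge1,\ C\in\cC .
\]
By a union bound, $\EE f_{r,C}(X_0)\le2^{-\gamma r}/2$. Given $n$, choose $r\ge1$ with $n\le2^r\le2n$. If $C$ contains all the entries of $\xi^{(r,0)}$, then $f_{r,C}(X_k)=2^{-\gamma r}$ for every $k\in B(n)$. This proves the lower bound.

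It remains to construct nets. Given $Q$, let $Q_r$ be the average of its marginals on the coordinates $(r,i)$, $i\in B(2^r)$. Then
\[
\|f_{r,C}-f_{r,C'}\|_{L^2(Q)}^2\le2^{rd}\,Q_r(C\triangle C').
\]
By Theorem \ref{Haus}, the functions with a given $r$ have an $\eta$-net of size at most $c\,4^{rd}\eta^{-4}$. Those with $2^{-\gamma r}\le\eta$ are within $\eta$ of $0$. Summing over the other values of $r$ gives a net of size $O(\eta^{-4-2d/\gamma})$, uniformly in $Q$.
\end{proof}

Finally, the number $2$ in Theorem \ref{main} cannot be lowered. The proof combines the familiar tree structure of classes of dimension one with standard bracketing, as in \cite{BH}.

\begin{Thm}\label{one}
Suppose $\cC$ is a countable class of measurable sets of VC dimension at most $1$. Suppose $X_1,\dots,X_n$ satisfy $\rho(X_S,X_T)\le r<1$ for all disjoint nonempty $S,T$. Then
\[
\EE\sup_{C\in\cC}\Big|\sum_{k=1}^n\big(1_C(X_k)-\PP(X_k\in C)\big)\Big|\le c\sqrt n ,
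\]
where $c$ depends only on $r$.
\end{Thm}

\begin{proof}
By monotone convergence we may take $\cC$ finite. Let $P$ be the average of the laws of the $X_k$. We first construct nested partitions of $\cC$, indexed by $j\ge0$. The $j$th will have at most $4^{j+1}$ cells, and the sets in any one cell will agree outside a set $D$ with $P(D)\le2^{1-j}$.

This task and the VC dimension are unchanged by taking symmetric differences with a fixed member of $\cC$. So, while constructing the partitions, assume $\emptyset\in\cC$. Identify points that belong to the same sets, and discard points that belong to none. Write $x\preceq y$ if every set containing $y$ contains $x$. Two points of a common set are comparable, since otherwise they would be shattered. Thus $\preceq$ is the ancestor relation of a finite forest, and each nonempty $C\in\cC$ equals $\{x:x\preceq y\}$ for some $y$.

List the forest depth first, ancestors first, once from left to right and once from right to left. Incomparable points appear in opposite orders in the two lists. So each $C$ is the intersection of an initial segment $I$ of the first list and an initial segment $I'$ of the second. Classify $C$ by the pair $(\lfloor2^jP(I)\rfloor,\lfloor2^jP(I')\rfloor)$. These partitions have the required properties.

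Put $\Sigma(f):=\sum_k(f(X_k)-\EE f(X_k))$, and let $J$ be the least integer with $2^J\ge\sqrt n$. For $j\le J$ we have $n2^{-j}\ge1/2$. If $|f|\le1_D$ and $P(D)\le2^{1-j}$, Theorem \ref{Ros} therefore gives $\|\Sigma(f)\|_8\le c'(n2^{-j})^{1/2}$. For any $4^{j+2}$ such functions, it follows that
\begin{equation}\label{level}
\EE\max_f|\Sigma(f)|\le c''\,2^{-j/4}\sqrt n .
\end{equation}

Choose a representative of each cell, and let $\pi_jC$ be that of the $j$th cell containing $C$. Apply \eqref{level} to the functions $1_{\pi_0C}$, and to the functions $1_{\pi_{j+1}C}-1_{\pi_jC}$ for each $j<J$. The resulting bounds add up to $O(\sqrt n)$. If $D$ is the exceptional set of the $J$th cell containing $C$, then
\[
|\Sigma(1_C-1_{\pi_JC})|\le|\Sigma(1_D)|+2nP(D)\le|\Sigma(1_D)|+4\sqrt n .
\]
One more application of \eqref{level} completes the proof.
\end{proof}

Splitting $\Z^d$ into the cosets of $j\Z^d$, we see that in VC dimension one, $\EE\Delta_n=O(n^{-d/2})$ as soon as $\rho^*(X,j)<1$ for some $j$.

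One combination of hypotheses is not covered by our examples. The fields in Theorem \ref{main}(II) are not stationary, and the class in Theorem \ref{stationary} consists of functions other than indicators. We do not know whether a VC class of sets can violate the uniform central limit theorem for a strictly stationary $\rho^*$-mixing field.

\end{document}
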